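\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\numberwithin{equation}{section}


\begin{document}

\title[Small Periodic Potentials by Averaging]{A Short Proof of the Discrete Bethe--Sommerfeld Theorem in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Embree and Fillman: a small periodic potential on $\Z^2$ opens at most one gap in the spectrum of the Laplacian, and opens none if one of its periods is odd. Averaging the eigenvalue counting function over one quasimomentum reduces the theorem to differentiating an arccosine. When one period is odd, the argument also yields a smallness threshold that is independent of the other period.
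\end{abstract}

\maketitle

\section{Introduction}

In one dimension, spectral gaps are easy to open. An arbitrarily small potential of period $p$ can break the spectrum of the Laplacian on $\ell^2(\Z)$ into $p$ pieces, and limit-periodic potentials generically produce Cantor spectrum \cite{Avila}. In higher dimensions, the spectral bands tend to overlap, which makes gaps rare.

This note concerns the operator $H_V = \Delta + V$ on $\ell^2(\Z^2)$ given by
\[
[H_V\psi]_{n,m}
=
\psi_{n-1,m} + \psi_{n+1,m} + \psi_{n,m-1} + \psi_{n,m+1} + V_{n,m}\psi_{n,m}.
\]
For positive integers $p$ and $q$, we call $V : \Z^2 \to \R$ \emph{$(p,q)$-periodic} if $V_{n+p,m} = V_{n,m+q} = V_{n,m}$ for all $n$ and $m$. Our purpose is to give a simple proof of the following result of Embree and Fillman \cite[Theorem~1.1]{EF}.

\begin{theorem} \label{t:main}
For all positive integers $p$ and $q$ there is $C > 0$ such that, for every $(p,q)$-periodic $V$ with $\|V\|_\infty \le C$,
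\begin{enumerate}
\item[{\rm(1)}] $\sigma(H_V)$ has at most two connected components;
\item[{\rm(2)}] $\sigma(H_V)$ is an interval if $p$ or $q$ is odd.
\end{enumerate}
\end{theorem}

The continuum counterpart of this statement is the Bethe--Sommerfeld conjecture, according to which a periodic Schr\"odinger operator on $\R^d$, $d \ge 2$, has only finitely many gaps. It was settled for $d=2$ by Skriganov, Popov--Skriganov, and Dahlberg--Trubowitz \cite{Skr,PS,DT}, and for smooth potentials in all dimensions by Parnovski \cite{Par}.

On the lattice, Kr\"uger \cite{Kru} obtained part~(2) for coprime periods, and observed that the potential $\delta(-1)^{n+m}$ opens a gap for every $\delta > 0$, so the parity condition cannot be dropped. We know of three earlier arguments for general periods. Embree and Fillman \cite{EF} compute multiplicities of Floquet eigenvalues at the corners of the Brillouin zone and, at a finite set of exceptional energies, track how the degenerate eigenvalues split. Han and Jitomirskaya \cite{HJ} treat $\Z^d$ for all $d \ge 2$ by expanding a degenerate cluster to second order in two directions and counting the eigenvalues that move up and down; Fillman and Han \cite{FH} carry this method to other graphs. Filonov and Kachkovskiy \cite[Section~2]{FK} extend part~(2) to general period lattices in $\Z^d$, by a method that in dimension two also yields part~(1). They avoid degeneracies: using the analyticity and connectedness of the Fermi surface and a classification of its translational symmetries, they find a quasimomentum at which a given energy is a simple eigenvalue. A separate count handles energy zero when $d=2$.

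Each of these arguments must determine which eigenvalues can coincide at a chosen quasimomentum, or how they separate nearby. In the proof below, which is written for dimension two, neither question arises. We integrate out one of the two quasimomenta. The period $q$ then disappears from the counting function, and what remains is a sum of $p$ translates of one explicit function of one variable. A gap can open only if this sum is constant, and a first derivative shows when that is impossible. Apart from calculus, we use only the Floquet description of the spectrum and Weyl's inequality.

Several ingredients are inherited. That a gap forces the counting function to be constant is classical, and Dahlberg and Trubowitz \cite{DT} already tested such constancy by integration, through Fourier coefficients. The infinite slope in Proposition~\ref{p:nonzero} comes from a direction tangent to the Fermi curve, and tangent directions also drive the argument of \cite{HJ}. The parity argument in Proposition~\ref{p:zero} is a relative of the count at energy zero in \cite{FK}, and the final passage to a subsequence is the standard one, as in \cite[Section~2.2]{FK}.

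The constants in the works just cited are allowed to depend on all of the periods. Because averaging removes $q$, we obtain a stronger form of part~(2) with little extra work. It covers potentials that are periodic in one direction and limit-periodic in the other, with no condition on the rate of approximation.

\begin{coro} \label{c:uniform}
For every odd $p$ there is $c_p > 0$ such that $\sigma(H_V)$ is an interval whenever $\|V\|_\infty \le c_p$ and $V$ is $(p,q)$-periodic for some $q$. The same is true for every uniform limit of such potentials.
\end{coro}

Section~\ref{sec:review} collects the background. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:uniform}.

\section{Discrete Periodic Operators: Background} \label{sec:review}

\subsection{The Laplacian in One Dimension}

The Laplacian on $\ell^2(\Z)$ has symbol $2\cos y$. The proportion of its states that lie above the energy $t$ is
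\begin{equation} \label{eq:rho}
\rho(t)
=
\frac{1}{2\pi}\,\big|\{ y \in [0,2\pi] : 2\cos y > t \}\big|
=
\begin{cases}
1, & t \le -2, \\
\frac{1}{\pi}\arccos\frac{t}{2}, & -2 \le t \le 2, \\
0, & t \ge 2.
\end{cases}
\end{equation}
The function $\rho$ is continuous and satisfies $\rho(-t) = 1 - \rho(t)$.

\subsection{Floquet Theory in Two Dimensions}

Let $V$ be $(p,q)$-periodic. For $(x,y) \in \R^2$, let $H_V(x,y)$ denote the action of $H_V$ on the functions $\psi : \Z^2 \to \C$ that obey
\[
\psi_{n+p,m} = e^{ipx}\psi_{n,m},
\qquad
\psi_{n,m+q} = e^{iqy}\psi_{n,m}.
\]
Identifying such a function with its values for $0 \le n < p$ and $0 \le m < q$ makes $H_V(x,y)$ a Hermitian $pq \times pq$ matrix that is continuous in $(x,y)$. The Floquet decomposition gives
\begin{equation} \label{eq:floquet}
\sigma(H_V) = \bigcup_{(x,y) \in \R^2} \sigma\big(H_V(x,y)\big);
\end{equation}
see \cite[Theorem~3.3]{Kru} or \cite[Section~XIII.16]{RS}.

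Write $x_j = x + 2\pi j/p$ and $y_k = y + 2\pi k/q$. The plane waves $e^{i(nx_j + my_k)}$ form an orthogonal basis of eigenvectors of $H_0(x,y)$, with eigenvalues
\begin{equation} \label{eq:free}
2\cos x_j + 2\cos y_k,
\qquad
0 \le j < p, \quad 0 \le k < q.
\end{equation}
By Weyl's inequality, the $r$th largest eigenvalues of $H_V(x,y)$ and $H_0(x,y)$ differ by at most $\|V\|_\infty$ for every $r$. (Eigenvalues are always counted with multiplicity.)

A \emph{gap} is a bounded component of $\R \setminus \sigma(H_V)$. The eigenvalues of $H_V(x,y)$ vary continuously and, by \eqref{eq:floquet}, never enter a gap. Hence the number $\ell$ of eigenvalues above a given gap is independent of $(x,y)$; we call it the \emph{label} of the gap. There is spectrum on both sides of a gap and between any two gaps, so \eqref{eq:floquet} also shows that $0 < \ell < pq$ and that different gaps have different labels.

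\section{Proof of the Main Theorem} \label{sec:proof}

\subsection{Strategy}

For $E, x \in \R$, define
\[
f_E(x) = \rho(E - 2\cos x),
\qquad
S_E(x) = \sum_{j=0}^{p-1} f_E\Big(x + \frac{2\pi j}{p}\Big).
\]
Both functions are continuous in $(E,x)$ and $2\pi$-periodic in $x$. They are tied to the gaps as follows.

\begin{lemma} \label{l:average}
Let $V$ be $(p,q)$-periodic and put $\delta = \|V\|_\infty$. If $E$ lies in a gap of $H_V$ with label $\ell$, then
\[
S_{E+\delta}(x) \le \frac{\ell}{q} \le S_{E-\delta}(x)
\quad \text{for all } x \in \R.
\]
\end{lemma}

\begin{proof}
Let $N_t(x,y)$ be the number of pairs $(j,k)$ for which the eigenvalue \eqref{eq:free} exceeds $t$. Weyl's inequality gives
\[
N_{E+\delta}(x,y) \le \ell \le N_{E-\delta}(x,y).
\]
Now average over $y \in [0,2\pi]$. By \eqref{eq:rho}, the pair $(j,k)$ contributes $\rho(t - 2\cos x_j)$ to the average of $N_t(x,\cdot)$, whatever the value of $k$. That average is therefore $qS_t(x)$.
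\end{proof}

Letting $\delta \to 0$, we see that gaps of small potentials can accumulate only at energies $E$ for which $S_E$ is constant. We will show that within $(-4,4)$ this requires $E = 0$ and $p$ even, and that the value of the constant then leaves room for just one label.

\subsection{Details}

\begin{prop} \label{p:nonzero}
If $0 < |E| < 4$, then $S_E$ is not constant.
\end{prop}

\begin{proof}
Since $\rho(-t) = 1-\rho(t)$, we have $S_{-E}(x) = p - S_E(x+\pi)$, so we may assume $0 < E < 4$. Define $a \in (0,\pi)$ by $E - 2\cos a = 2$. Then $f_E$ vanishes on $[a, 2\pi - a]$. On $(-a,a)$ we have $-2 < E - 2\cos x < 2$, so $f_E$ is differentiable there, with
\[
f_E'(x) = \frac{-2\sin x}{\pi\sqrt{4 - (E - 2\cos x)^2}}.
\]
Thus $f_E$ has a finite right derivative at every point of $(-a, 2\pi - a)$, and in particular at $-a + 2\pi j/p$ for $0 < j < p$. On the other hand, $f_E'(x) \to +\infty$ as $x \downarrow -a$, because $\sin a > 0$. By the mean value theorem, the right derivative of $f_E$ at $-a$ is $+\infty$. Summing over $j$, we find that the right derivative of $S_E$ at $-a$ is $+\infty$ as well.
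\end{proof}

\begin{prop} \label{p:zero}
If $S_0$ is constant, then $p$ is even and $S_0 \equiv p/2$.
\end{prop}

\begin{proof}
For $|x| \le \pi$, we have $f_0(x) = \frac{1}{\pi}\arccos(-\cos x) = 1 - |x|/\pi$. Hence, for $x \notin \frac{\pi}{p}\Z$, the number $\pi S_0'(x)$ is a sum of $p$ terms, each equal to $\pm 1$. Such a sum can vanish only if $p$ is even. Since $f_0$ has mean $1/2$, the constant value of $S_0$ must be $p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If one of the periods is odd, exchange the coordinates if necessary so that $p$ is odd.

Fix an integer $\ell$ with $0 < \ell < pq$. Suppose there are $(p,q)$-periodic potentials $V_i$ with $\|V_i\|_\infty \to 0$ such that each $H_{V_i}$ has a gap with label $\ell$, and pick $E_i$ in that gap. Since $|E_i| \le 4 + \|V_i\|_\infty$, a subsequence of $(E_i)$ converges to some $E$, and Lemma~\ref{l:average} yields
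\[
S_E \equiv \ell/q \in (0,p).
\]
Now $S_E \equiv 0$ when $E \ge 4$ and $S_E \equiv p$ when $E \le -4$, so $|E| < 4$. By Propositions~\ref{p:nonzero} and~\ref{p:zero}, it follows that $E = 0$, that $p$ is even, and that $\ell = pq/2$.

There are only finitely many possible labels. Consequently, there is $C > 0$ such that, for $\|V\|_\infty \le C$, no label occurs if $p$ is odd, and only $pq/2$ can occur if $p$ is even. As different gaps have different labels, $H_V$ has no gap in the first case and at most one in the second.
\end{proof}

The same limit argument works when $q$ varies, once we check that gaps stay away from $\pm 4$.

\begin{proof}[Proof of Corollary~\ref{c:uniform}]
If no such $c_p$ exists, there are $(p,q_i)$-periodic potentials $V_i$ with $\delta_i = \|V_i\|_\infty \to 0$ and energies $E_i$ in gaps of $H_{V_i}$, with labels $\ell_i$. Pass to a subsequence along which $E_i \to E$ and $\ell_i/q_i$ converges. By Lemma~\ref{l:average}, $S_E$ is constant. Since $0 < \ell_i/q_i < p$, the lemma also gives
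\[
S_{E_i - \delta_i}(\pi/p) > 0,
\qquad
S_{E_i + \delta_i}(\pi + \pi/p) < p.
\]
Put $b = 2 + 2\cos(\pi/p)$. Because $\cos\big((2j+1)\pi/p\big) \le \cos(\pi/p)$ for every integer $j$, these inequalities and \eqref{eq:rho} imply $E_i - \delta_i < b$ and $E_i + \delta_i > -b$, respectively. Hence $|E| \le b < 4$. Since $p$ is odd, this contradicts Propositions~\ref{p:nonzero} and~\ref{p:zero}.

Finally, the Hausdorff distance between $\sigma(H_V)$ and $\sigma(H_W)$ is at most $\|V - W\|_\infty$, and a compact set that is a Hausdorff limit of intervals is an interval. This proves the statement about uniform limits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avila} A.~Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \emph{Comm.\ Math.\ Phys.} \textbf{288} (2009), 907--918.

\bibitem{DT} B.~E.~J.~Dahlberg and E.~Trubowitz, A remark on two dimensional periodic potentials, \emph{Comment.\ Math.\ Helv.} \textbf{57} (1982), 130--134.

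\bibitem{EF} M.~Embree and J.~Fillman, Spectra of discrete two-dimensional periodic Schr\"odinger operators with small potentials, \emph{J.\ Spectr.\ Theory} \textbf{9} (2019), 1063--1087; arXiv:1701.00863.

\bibitem{FH} J.~Fillman and R.~Han, Discrete Bethe--Sommerfeld conjecture for triangular, square, and hexagonal lattices, arXiv:1806.01988.

\bibitem{FK} N.~Filonov and I.~Kachkovskiy, On spectral bands of discrete periodic operators, arXiv:2205.10496.

\bibitem{HJ} R.~Han and S.~Jitomirskaya, Discrete Bethe--Sommerfeld conjecture, \emph{Comm.\ Math.\ Phys.} \textbf{361} (2018), 205--216; arXiv:1707.03482.

\bibitem{Kru} H.~Kr\"uger, Periodic and limit-periodic discrete Schr\"odinger operators, arXiv:1108.1584.

\bibitem{Par} L.~Parnovski, Bethe--Sommerfeld conjecture, \emph{Ann.\ Henri Poincar\'e} \textbf{9} (2008), 457--508.

\bibitem{PS} V.~N.~Popov and M.~M.~Skriganov, A remark on the spectral structure of the two dimensional Schr\"odinger operator with a periodic potential, \emph{Zap.\ Nauchn.\ Sem.\ LOMI} \textbf{109} (1981), 131--133.

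\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{Skr} M.~M.~Skriganov, Proof of the Bethe--Sommerfeld conjecture in dimension two, \emph{Dokl.\ Akad.\ Nauk SSSR} \textbf{248} (1979), 39--42.

\end{thebibliography}

\end{document}
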